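\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Dil}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\arcosh}{\operatorname{arcosh}}

\numberwithin{equation}{section}

\begin{document}

\title[Intersections and differences of Schatten balls]{A short proof of the volume asymptotics for intersections and differences of Schatten balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Wang and Zeng on the exponential decay of the volumes of the intersection and the difference of two Schatten balls. It covers their full range of parameters and treats self-adjoint and general matrices together. No large deviation principle, singular integral or ratio of partition functions is used. The intersection rate is read off from the mutual energy of two Ullman distributions. The rates produced by outliers come from one application of Jensen's inequality to the conditional law of an eigenvalue given the others. This inequality also yields the large deviation principle of Wang and Zeng for moments of $\beta$-ensembles.
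\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How much of an $\ell_p^n$ ball is covered by a multiple of an $\ell_q^n$ ball? This question of V. D. Milman was studied by Schechtman and Zinn \cite{SZ90}. For self-adjoint matrices, Kabluchko, Prochno, and Th\"ale \cite{KPT20b} showed that the proportion of a Schatten $p$-ball covered by a multiple of a Schatten $q$-ball jumps from $0$ to $1$ at an explicit threshold. Wang and Zeng \cite{WZ26a} recently found the speed and the rate of convergence on both sides of the threshold. The purpose of this paper is to prove their results more simply.

We begin with the notation. For $\beta=1,2,4$, let $\mathbb F_\beta$ be the real numbers, the complex numbers or the quaternions, respectively. The ambient space consists either of the self-adjoint $n\times n$ matrices over $\mathbb F_\beta$ (the \emph{self-adjoint case}) or of all $n\times n$ matrices over $\mathbb F_\beta$ (the \emph{general case}), and $\vol$ is its Euclidean volume. Put
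\[
\tau=\beta\quad\text{in the self-adjoint case},\qquad
\tau=2\beta\quad\text{in the general case}.
\]
For $0<p\le\infty$, the Schatten $p$-ball is the set of matrices whose vector of singular values has $\ell_p$ quasinorm at most one. Let $\mathbb D_p^n$ be its multiple of volume one. For $0<p,q<\infty$, set
\begin{gather*}
b_p=\Bigl(\frac{p\sqrt\pi\,\Gamma(p/2)}{\Gamma((p+1)/2)}\Bigr)^{1/p},\qquad
r_{p,q}=\frac{b_p}{b_q}\Bigl(\frac{2p}{p+q}\Bigr)^{1/q},\qquad
s_{p,q}=\frac1{r_{q,p}},\\
c_{p,q}=e^{\frac1{2q}-\frac1{2p}}\frac{b_p}{b_q},\qquad
t^*_{p,q}=\frac{r_{p,q}}{c_{p,q}}.
\end{gather*}
Infinite indices are understood as limits. Thus $1/\infty=0$, $b_\infty=1$, $r_{p,\infty}=b_p$ and $r_{\infty,q}=2^{1/q}/b_q$. The threshold mentioned above is $t^*_{p,q}$.

Let $0<p<\infty$ and $0<q\le\infty$. The rate function for intersections is
\begin{equation}\label{eq:I1}
\mathcal I_{p,q}(r)=\frac12\log\frac{b_p}{rb_q}+\frac14\Bigl(\frac1q-\frac1p\Bigr)
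\end{equation}
for $0<r\le s_{p,q}$, and for $s_{p,q}<r\le r_{p,q}$ it is
\begin{equation}\label{eq:I2}
\mathcal I_{p,q}(r)=
\begin{cases}
\frac12\log\frac{b_p}{a}-\frac1{4p}+\frac{p+q}{4pq}\Bigl(\frac{b_p^p}{a^p}-\frac{p+2q}{p+q}\Bigr)^2+\frac1{4(p+q)},&q<\infty,\\[4pt]
\frac12\log\frac{b_p}{r}-\frac1{4p}+\frac1p\Bigl(1-\frac{b_p^p}{2r^p}\Bigr)^2,&q=\infty.
\end{cases}
\end{equation}
Here $a$ is the smallest positive root of
\begin{equation}\label{eq:a}
\Bigl(\frac{b_p}{a}\Bigr)^p-\Bigl(\frac{b_qr}{a}\Bigr)^q=\frac{q-p}{q+p}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{WZ26a}}]\label{th:int}
Let $\beta\in\{1,2,4\}$, $0<p<\infty$, $0<q\le\infty$ and $0<t\le t^*_{p,q}$. In both the self-adjoint and the general case,
\[
\lim_{n\to\infty}\frac1{\tau n^2}\log\vol\bigl(\mathbb D_p^n\cap t\mathbb D_q^n\bigr)=-\mathcal I_{p,q}(c_{p,q}t).
\]
The function $\mathcal I_{p,q}$ is continuous and strictly decreasing on $(0,r_{p,q}]$, and it vanishes at $r_{p,q}$.
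\end{theorem}

We turn to differences. Let $\mathcal M_1$ be the space of probability measures on $\R$ with the weak topology. For $\mu\in\mathcal M_1$ and $0<s<\infty$, write
\[
m_s(\mu)=\int|x|^s\dd\mu,\qquad \|\mu\|_s=m_s(\mu)^{1/s},\qquad \|\mu\|_\infty=\sup_{x\in\supp\mu}|x|.
\]
The free entropy of $\mu$ is $\Sigma(\mu)=\iint\log|x-y|\dd\mu(x)\dd\mu(y)$ if $\log(1+|x|)$ is $\mu$-integrable, and $-\infty$ otherwise. Put
\[
\sigma_p=\log\frac{b_p}2-\frac1{2p},\qquad 0<p\le\infty.
\]
For $p<q$ and $r\ge r_{p,q}$, define
\begin{equation}\label{eq:Phi1}
\Phi_{p,q}(r)=
\begin{cases}
\dfrac1{2p}\bigl(r^q-r_{p,q}^q\bigr)^{p/q},&q<\infty,\\[8pt]
\displaystyle\frac{r^p}{2p}-\int_0^1\frac{t^{p-1}\dd t}{\sqrt{1-(b_pt/r)^2}}-\arcosh\frac r{b_p},&q=\infty.
\end{cases}
\end{equation}
The substitution $u=t^2$ turns the integral into $\frac1p\,{}_2F_1(\frac12,\frac p2;\frac p2+1;b_p^2/r^2)$, the form used in \cite{WZ26a}. For $q<p$ and $r_{p,q}\le r<1$, define
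\begin{equation}\label{eq:Phi2}
\Phi_{p,q}(r)=\frac{\sigma_p}2-\frac12\sup\bigl\{\Sigma(\mu):\|\mu\|_p=1,\ \|\mu\|_q=r\bigr\},
\end{equation}
with the first constraint replaced by $\|\mu\|_\infty\le1$ when $p=\infty$.

\begin{theorem}[{\cite[Theorem 1.2]{WZ26a}}]\label{th:diff}
Let $\beta\in\{1,2,4\}$ and $t>t^*_{p,q}$. Suppose that $0<p<q\le\infty$, or that $0<q<p\le\infty$ and $t<1/c_{p,q}$. In both the self-adjoint and the general case,
\[
\lim_{n\to\infty}\frac1{\tau n^{1+(p/q)\wedge1}}\log\vol\bigl(\mathbb D_p^n\setminus t\mathbb D_q^n\bigr)=-\Phi_{p,q}(c_{p,q}t).
\]
The function $\Phi_{p,q}$ is finite, continuous and strictly increasing on its domain, and it vanishes at $r_{p,q}$.
\end{theorem}

Our argument for $p<q$ also gives the third theorem of \cite{WZ26a}. For even integers $q$ and a class of convex potentials with $p\ge2$, this result goes back to Augeri \cite{Aug18}.

\begin{theorem}[{\cite[Theorem 1.3]{WZ26a}}]\label{th:mom}
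Let $\beta>0$ and $0<p<q<\infty$. Let $V:\R\to\R$ be continuous, with $V(x)/|x|^p\to b\in(0,\infty)$ as $|x|\to\infty$. Put $m=m_q(\mu_V)$, where $\mu_V$ minimizes $\int V\dd\mu-\frac12\Sigma(\mu)$. Under the density on $\R^n$ proportional to
\[
e^{-\beta n\sum_iV(\lambda_i)}\prod_{i<j}|\lambda_i-\lambda_j|^\beta,
\]
the variables $\frac1n\sum_i|\lambda_i|^q$ satisfy a large deviation principle (LDP) with speed $\beta n^{1+p/q}$. Its good rate function is $J_q(t)=b(t-m)^{p/q}$ for $t\ge m$ and $J_q(t)=\infty$ for $t<m$.
\end{theorem}

The only earlier proof of these theorems that we know is the original one. It uses the volume asymptotics of \cite{KPT20a,KPT20b}, the Sanov type theorems of \cite{KPT20c}, and LDPs for empirical measures and extreme eigenvalues from \cite{BG13,WZ26b}. It then computes four families of equilibrium measures and estimates ratios of partition functions, handling eigenvalues and singular values separately. The outside inputs to our proof of Theorems \ref{th:int} and \ref{th:diff} are Weyl's integration formula, the strict concavity of $\Sigma$, the potential of the arcsine law, and laws of large numbers for independent samples. Three observations account for the savings.

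First, if singular values are given signs instead of being squared, the two cases lead to the same variational problems on $\R$, and no singular weight appears. The factor $2$ between their rates is contained in $\tau$.

Second, the Ullman distributions with parameters $p$ and $q$ have mutual logarithmic energy $\log2+1/(p+q)$. Their mixtures maximize $\Sigma$ under two moment constraints, and in terms of the mixing weight, \eqref{eq:I2} is just the expansion of a quadratic form.

Third, the conditional law of one particle of a $\beta$-ensemble has two-sided tail bounds with the sharp constant $b$, \emph{wherever the other particles are} (Lemma \ref{le:tail}). The outliers can therefore be handled as if they were independent. The inequality behind these bounds, \eqref{eq:key}, also gives both halves of the case $q=\infty$.

Several ingredients are borrowed. Comparing the volume of a Schatten ball with the maximum of a Vandermonde product is the method of Saint Raymond \cite{SR84}, developed in \cite{KPT20a,KPT20b}. To carry it out in Proposition \ref{pr:vol} we use the truncated logarithm and the ordered perturbations of Ben Arous and Guionnet \cite{BAG97}. The passage between measures on $\R_+$ and symmetric measures appears in \cite[Section 5.3]{HP00} and \cite{WZ26a}. The extremal measures were found in \cite{WZ26a}, and from that paper we also keep the concavity argument for $q<p$, the truncation of the $q$-moment, and the radial comparison with a $\beta$-ensemble, which originates in \cite{SZ90,KPT20b}. Augeri \cite{Aug18} remarked that $J_q$ is the rate function for independent particles, and Jensen's inequality is applied to partition functions in \cite{Aug18,WZ26a}. Estimating a Coulomb gas in one variable at a time is also a known device. Bloom \cite{Blo14} studies outliers through weighted polynomials, and Thoma \cite{Tho25} bounds conditional densities in dimension at least two by averaging the position of one particle.

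Section \ref{se:pre} contains the potential theory. Theorem \ref{th:int} is proved in Section \ref{se:int}, and Theorems \ref{th:diff} and \ref{th:mom} in Section \ref{se:diff}.

\section{Preliminaries on logarithmic potential theory}\label{se:pre}

All measures in this section belong to $\mathcal M_1$ and have a finite moment of some positive order. Write
\[
U_\mu(x)=\int\log|x-y|\dd\mu(y),\qquad \Sigma(\mu,\nu)=\int U_\mu\dd\nu .
\]
Let $\Dil_a\mu$ be the image of $\mu$ under $x\mapsto ax$, where $a>0$. Then $\|\Dil_a\mu\|_s=a\|\mu\|_s$ and $\Sigma(\Dil_a\mu)=\Sigma(\mu)+\log a$. The functional $\Sigma$ is strictly concave where it is finite \cite[Lemma 2.6.2]{AGZ10}. At the midpoint of two measures $\mu\ne\nu$ of finite entropy, this says that
\begin{equation}\label{eq:conc}
\Sigma(\mu)+\Sigma(\nu)<2\Sigma(\mu,\nu).
\end{equation}

Each $\|\cdot\|_s$ is lower semicontinuous, and for $0<p\le\infty$ the set
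\[
\mathcal P_p=\{\mu\in\mathcal M_1:\|\mu\|_p\le1\}
\]
is convex and compact. By uniform integrability, $\|\cdot\|_q$ is continuous on $\mathcal P_p$ when $q<p$, and so is
\[
\Sigma_M(\mu)=\iint\max\{\log|x-y|,-M\}\dd\mu(x)\dd\mu(y),\qquad M>0.
\]
Since $\Sigma_M\downarrow\Sigma$ as $M\to\infty$, the entropy is upper semicontinuous on $\mathcal P_p$. For every nonempty closed $F\subset\mathcal P_p$,
\begin{equation}\label{eq:dini}
\lim_{M\to\infty}\max_F\Sigma_M=\max_F\Sigma.
\end{equation}
Indeed, for $c>\max_F\Sigma$ the compact sets $F\cap\{\Sigma_M\ge c\}$ decrease to the empty set, so one of them is empty.

Let $A$ have the arcsine law on $[-1,1]$. Its moments are beta integrals, and its potential is classical \cite[Example I.3.5]{ST97}:
\begin{equation}\label{eq:arc}
\EE|A|^s=\frac2{b_s^s},\qquad
\EE\log|x-aA|=\log\frac a2+\arcosh\Bigl(\frac{|x|}a\vee1\Bigr).
\end{equation}
Let $Z$ be uniform on $[0,1]$ and independent of $A$. For $0<p\le\infty$, the \emph{Ullman distribution} $u_p$ is the law of $AZ^{1/p}$; see \cite[Section 2.5]{KPT20b} for this description. Its support is $[-1,1]$, and $u_\infty$ is the arcsine law. Put $\nu_p=\Dil_{b_p}u_p$. The potential of $\nu_p$ is well known \cite[Theorem IV.5.1]{ST97}, but we include the short computation.

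\begin{lemma}\label{le:ull}
Let $0<p,q\le\infty$.
\begin{enumerate}
\item[(i)] We have $\|\nu_p\|_q=r_{p,q}$, and in particular $\|\nu_p\|_p=1$.
\item[(ii)] If $p<\infty$, then
\[
U_{\nu_p}(x)=\log\frac{b_p}2-\frac1p+\frac{|x|^p}{2p}-\varphi(x),\qquad x\in\R,
\]
where $\varphi$ is even and continuous and vanishes on $[-b_p,b_p]$. On $[b_p,\infty)$ it is strictly increasing and equals $\Phi_{p,\infty}$.
\item[(iii)] We have $\Sigma(u_p,u_q)=-\log2-\frac1{p+q}$, and in particular $\Sigma(\nu_p)=\sigma_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:arc} and independence,
\begin{equation}\label{eq:umom}
m_s(u_p)=\frac{2}{b_s^s\,(1+s/p)},\qquad 0<s<\infty.
\end{equation}
Together with $\|u_p\|_\infty=1$, this gives (i).

For (ii), let $x>0$. Apply \eqref{eq:arc} with $a=b_pZ^{1/p}$ and integrate in the variable $v=a/x$. This yields
\[
U_{\nu_p}(x)=\log\frac{b_p}2-\frac1p+\Bigl(\frac x{b_p}\Bigr)^pQ\Bigl(1\wedge\frac{b_p}x\Bigr),
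\]
where, by an integration by parts,
\[
Q(c):=\int_0^cpv^{p-1}\arcosh\frac1v\dd v
=c^p\Bigl(\arcosh\frac1c+\int_0^1\frac{t^{p-1}\dd t}{\sqrt{1-c^2t^2}}\Bigr).
\]
For $c=1$ this is a beta integral, equal to $b_p^p/(2p)$. Hence
\[
\varphi(x)=(x/b_p)^p\bigl[Q(1)-Q\bigl(1\wedge(b_p/x)\bigr)\bigr].
\]
Since $Q$ is continuous and strictly increasing, (ii) follows for $x>0$. The potential is even, and the case $x=0$ is immediate from \eqref{eq:arc}.

If $p<\infty$, then (ii) gives $U_{u_p}(x)=-\log2-\frac1p+b_p^p|x|^p/(2p)$ on $[-1,1]$. By \eqref{eq:umom}, its integral against $u_q$ is $-\log2-\frac1p+\frac1{p(1+p/q)}$, which is (iii). If $p=\infty$, then $U_{u_p}=-\log2$ on $[-1,1]$, and (iii) holds again.
\end{proof}

\begin{lemma}\label{le:max}
Let $0<p,q\le\infty$, $a>0$, $0\le\theta\le1$, and
\[
\mu=\Dil_a\bigl((1-\theta)u_p+\theta u_q\bigr).
\]
If $\nu\ne\mu$ satisfies $\|\nu\|_p\le\|\mu\|_p$ and $\|\nu\|_q\le\|\mu\|_q$, then $\Sigma(\nu)<\Sigma(\mu)$. In particular, $\nu_p$ is the unique maximizer of $\Sigma$ on $\mathcal P_p$.
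\end{lemma}

\begin{proof}
We may assume that $\Sigma(\nu)$ is finite. Let $s\in\{p,q\}$. If $s<\infty$, Lemma \ref{le:ull}(ii) bounds the potential of $\Dil_au_s$ from above by a function $c_1+c_2|x|^s$ with $c_2>0$, with equality on $[-a,a]=\supp\mu$. If $s=\infty$, this potential is constant on $[-a,a]$, which then carries both $\mu$ and $\nu$. In either case $\Sigma(\Dil_au_s,\nu)\le\Sigma(\Dil_au_s,\mu)$. Averaging over $s$ gives $\Sigma(\mu,\nu)\le\Sigma(\mu)$, and \eqref{eq:conc} completes the proof. The last assertion is the case $q=p$, $a=b_p$.
\end{proof}

\section{Intersection of Schatten balls}\label{se:int}

We first put the two matrix spaces in a common form and deduce Theorem \ref{th:int} from two propositions. These are proved in Section \ref{ss:int}.

For $u,v\in\R$ and $x\in\R^n$, define $\gamma$, $k(u,v)$ and $L_x$ by the following table.
\[
\begin{array}{l|ccc}
&\gamma&k(u,v)&L_x\\ \hline
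\text{self-adjoint}\rule{0pt}{13pt}&0&\log|u-v|&\frac1n\sum_i\delta_{x_i}\\[4pt]
\text{general}&\beta-1&\frac12\log|u-v|+\frac12\log|u+v|&\frac1{2n}\sum_i(\delta_{x_i}+\delta_{-x_i})
\end{array}
\]
In both cases $0\le\gamma\le\tau$ and $\sum_ik(z,x_i)=nU_{L_x}(z)$. We use the normalized quasinorms $\|x\|_s=\|L_x\|_s$ and their unit balls $B_s\subset\R^n$. Let $W_n$ be the measure on $\R^n$ with density
\[
w_n(x)=\exp\Bigl(\tau\sum_{i<j}k(x_i,x_j)\Bigr)\prod_i|x_i|^\gamma .
\]
It satisfies $W_n(aE)=a^{d_n}W_n(E)$, where
\[
d_n=\tau\binom n2+(\gamma+1)n\sim\frac{\tau n^2}2
\]
is the dimension of the matrix space.

Let $E\subset\R^n$ be a Borel set invariant under permutations and sign changes. By Weyl's integration formula \cite[Propositions 4.1.1 and 4.1.3]{AGZ10}, the matrices whose vector of eigenvalues (of singular values in the general case) lies in $E$ have volume $C_nW_n(E)$, where $C_n$ does not depend on $E$. In this correspondence $\mathbb D_s^n$ becomes $(C_nW_n(B_s))^{-1/d_n}B_s$. Let $X$ be a random vector whose law is the normalized restriction of $W_n$ to $B_p$. Then
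\begin{equation}\label{eq:red}
\vol(\mathbb D_p^n\cap t\mathbb D_q^n)=\PP(\|X\|_q\le r_n),\qquad
\vol(\mathbb D_p^n\setminus t\mathbb D_q^n)=\PP(\|X\|_q>r_n),
\end{equation}
where $r_n=t\,(W_n(B_p)/W_n(B_q))^{1/d_n}$.

\begin{proposition}\label{pr:vol}
Let $0<p,q\le\infty$.
\begin{enumerate}
\item[(i)] For every nonempty closed $F\subset\mathcal P_p$,
\[
\limsup_{n\to\infty}\frac1{d_n}\log W_n\{x:L_x\in F\}\le\max_F\Sigma.
\]
\item[(ii)] If $O\subset\R^2$ is open and $(\|\mu\|_p,\|\mu\|_q)\in O$, then
\[
\liminf_{n\to\infty}\frac1{d_n}\log W_n\{x:(\|x\|_p,\|x\|_q)\in O\}\ge\Sigma(\mu).
\]
\end{enumerate}
\end{proposition}

Apply (i) to $F=\mathcal P_p$, and apply (ii) to $\Dil_\lambda\nu_p$ with $\lambda\uparrow1$. By Lemmas \ref{le:ull} and \ref{le:max}, for all $0<p,q\le\infty$ we obtain
\begin{equation}\label{eq:ball}
\frac1{d_n}\log W_n(B_p)\to\sigma_p,\qquad\text{and hence}\qquad r_n\to te^{\sigma_p-\sigma_q}=c_{p,q}t.
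\end{equation}

For $r>0$, let
\[
S(r)=\max\{\Sigma(\mu):\mu\in\mathcal P_p,\ \|\mu\|_q\le r\}.
\]
Dilating a maximizer shows that $S(r)+\log\lambda\le S(\lambda r)\le S(r)$ for $0<\lambda<1$. As $S(r_{p,q})=\sigma_p$, the function $S$ is finite and continuous.

\begin{proposition}\label{pr:var}
Let $0<p<\infty$, $0<q\le\infty$ and $0<r\le r_{p,q}$. The maximum defining $S(r)$ is attained at a unique measure $\mu_r$. Moreover, $\|\mu_r\|_q=r$ and $S(r)=\sigma_p-2\mathcal I_{p,q}(r)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:int}]
Put $r=c_{p,q}t\in(0,r_{p,q}]$ and fix $0<\lambda<1$. By \eqref{eq:ball}, $\lambda r<r_n<r/\lambda$ for large $n$. Use Proposition \ref{pr:vol}(i) with $F=\{\mu\in\mathcal P_p:\|\mu\|_q\le r/\lambda\}$, and Proposition \ref{pr:vol}(ii) with $\mu=\Dil_{\lambda^2}\mu_r$ and $O=(-\infty,1)\times(-\infty,\lambda r)$. They show that all limit points of $d_n^{-1}\log W_n(B_p\cap r_nB_q)$ lie between $S(r)+2\log\lambda$ and $S(r/\lambda)$. Letting $\lambda\uparrow1$ and using \eqref{eq:red} and \eqref{eq:ball}, we get
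\[
\frac1{\tau n^2}\log\vol(\mathbb D_p^n\cap t\mathbb D_q^n)\to\frac{S(r)-\sigma_p}2=-\mathcal I_{p,q}(r).
\]
The properties of $S$ show that $\mathcal I_{p,q}$ is continuous and vanishes at $r_{p,q}$. If $r'<r$, then $\mu_{r'}$ is admissible for $S(r)$ and differs from $\mu_r$, so $S(r')<S(r)$.
\end{proof}

\subsection{Proofs of the propositions}\label{ss:int}

\begin{proof}[Proof of Proposition \ref{pr:vol}]
(i) If $L_x\in F$, then $x$ lies in the cube $[-n^{1/p},n^{1/p}]^n$. Truncating the logarithms and adding the diagonal terms gives
\[
2\sum_{i<j}k(x_i,x_j)\le n^2\Sigma_M(L_x)+nM.
\]
Integration over the cube yields, for fixed $M$,
\[
\log W_n\{x:L_x\in F\}\le\frac{\tau n^2}2\max_F\Sigma_M+O(n\log n).
\]
Now apply \eqref{eq:dini}.

(ii) We may assume that $\Sigma(\mu)$ is finite. We may also assume that $\mu$ is symmetric, since averaging $\mu$ with its reflection preserves the quasinorms and does not decrease $\Sigma$. Let $\xi_1,\xi_2,\dots$ be independent with law $\mu$. In both cases $k(\xi_1,\xi_2)$ is integrable with mean $\Sigma(\mu)$. By Hoeffding's strong law \cite[Section 5.4]{Ser80}, the average of an integrable symmetric kernel over all pairs from such a sample converges almost surely to its mean. Together with the usual strong law, this lets us fix a realization for which
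\[
\frac{\tau}{d_n}\sum_{i<j\le n}k(\xi_i,\xi_j)\to\Sigma(\mu),\qquad
\|(\xi_1,\dots,\xi_n)\|_s\to\|\mu\|_s\quad(s=p,q).
\]
For $s=\infty$ we used that $\max_{i\le n}|\xi_i|\to\|\mu\|_\infty$ almost surely.

Let $x\in\R^n$ be the increasing rearrangement of $\xi_1,\dots,\xi_n$ in the self-adjoint case, and of $|\xi_1|,\dots,|\xi_n|$ in the general case. Consider the points $x+h$ with
\[
\frac1n\le h_1\le\dots\le h_n\le\frac2n.
\]
They fill a set of Lebesgue measure $n^{-n}/n!=e^{-O(n\log n)}$. Adding $h$ does not decrease the differences $x_j-x_i$ with $i<j$, nor, in the general case, the nonnegative sums $x_i+x_j$. Therefore
\[
w_n(x+h)\ge n^{-\gamma n}\exp\Bigl(\tau\sum_{i<j\le n}k(\xi_i,\xi_j)\Bigr)=e^{d_n(\Sigma(\mu)+o(1))}.
\]
The triangle inequality for $\|\cdot\|_s^{s\wedge1}$ shows that $\|x+h\|_s\to\|\mu\|_s$ uniformly in $h$, for $s=p,q$. So for large $n$ all the points $x+h$ belong to the set in (ii), and integration over $h$ finishes the proof.
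\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:var}]
\emph{(a) The regime $r\le s_{p,q}$.} By Lemma \ref{le:max}, $\mu_r=\Dil_r\nu_q$ is the unique maximizer under the single constraint $\|\mu\|_q\le r$. It belongs to $\mathcal P_p$ because $\|\mu_r\|_p=r\,r_{q,p}=r/s_{p,q}$. Thus $S(r)=\sigma_q+\log r$, in agreement with \eqref{eq:I1}.

\emph{(b) The regime $s_{p,q}<r\le r_{p,q}$.} Here $p\ne q$. Put $\delta=(q-p)/(q+p)$, with $\delta=1$ if $q=\infty$. Let $\mu$ be the mixture in Lemma \ref{le:max}. By \eqref{eq:umom}, $m_p(\mu)=(a/b_p)^p(1+\theta\delta)$. We determine $a$ from $\theta$ by requiring $\|\mu\|_p=1$, that is,
\begin{equation}\label{eq:th1}
(b_p/a)^p=1+\theta\delta.
\end{equation}
Then $\|\mu\|_q$ is a continuous function of $\theta$, equal to $r_{p,q}$ at $\theta=0$ and to $s_{p,q}$ at $\theta=1$. Choose $\theta$ so that $\|\mu\|_q=r$. By Lemma \ref{le:max}, $\mu_r=\mu$ is the unique maximizer. Lemma \ref{le:ull}(iii) and bilinearity give
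\begin{equation}\label{eq:quad}
\frac{\sigma_p-S(r)}2=\frac12\log\frac{b_p}a-\frac1{4p}
+\Bigl[\frac{(1-\theta)^2}{4p}+\frac{\theta(1-\theta)}{p+q}+\frac{\theta^2}{4q}\Bigr].
\end{equation}

It only remains to recognize \eqref{eq:I2}. If $q=\infty$, then $a=r$ and $1-\theta=2-(b_p/r)^p$, and we are done. Let $q<\infty$. The bracket in \eqref{eq:quad} equals
\[
\frac{((1-\theta)q+\theta p)^2}{4pq(p+q)}+\frac1{4(p+q)},
\]
while \eqref{eq:th1} gives
\[
\frac{b_p^p}{a^p}-\frac{p+2q}{p+q}=-\frac{(1-\theta)q+\theta p}{p+q}.
\]
So \eqref{eq:quad} is \eqref{eq:I2}, provided that $a$ is the smallest root of \eqref{eq:a}. Write that equation as $f(a)=\delta$, where $f(v)=(b_p/v)^p-(b_qr/v)^q$. By \eqref{eq:umom}, the condition $\|\mu\|_q=r$ reads $(b_qr/a)^q=1-\delta+\theta\delta$. Combining this with \eqref{eq:th1}, we find
\[
f(a)=\delta,\qquad af'(a)=\delta\bigl((1-\theta)p+\theta q\bigr).
\]
The function $v^{p+1}f'(v)/\delta=\bigl(q(b_qr)^qv^{p-q}-pb_p^p\bigr)/\delta$ is decreasing, and it is positive at $a$. Hence $f$ is strictly monotone on $(0,a]$, and there is no smaller root.
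\end{proof}

\section{Difference of Schatten balls}\label{se:diff}

We keep the notation of Section \ref{se:int}. In view of \eqref{eq:red}, we need the upper tail of $\|X\|_q$. There is one statement for each ordering of $p$ and $q$.

\begin{proposition}\label{pr:pq}
If $0<p<q\le\infty$ and $r>r_{p,q}$, then
\[
\lim_{n\to\infty}\frac1{\tau n^{1+p/q}}\log\PP(\|X\|_q>r)=-\Phi_{p,q}(r).
\]
\end{proposition}

\begin{proposition}\label{pr:qp}
If $0<q<p\le\infty$ and $r_{p,q}<r<1$, then
\[
\lim_{n\to\infty}\frac1{\tau n^2}\log\PP(\|X\|_q>r)=-\Phi_{p,q}(r).
\]
On $[r_{p,q},1)$ the function $\Phi_{p,q}$ is finite, continuous and strictly increasing, with $\Phi_{p,q}(r_{p,q})=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:diff}]
The properties of $\Phi_{p,q}$ are evident if $p<q<\infty$. They come from Lemma \ref{le:ull}(ii) if $q=\infty$, and from Proposition \ref{pr:qp} if $q<p$. The probability $\PP(\|X\|_q>r)$ is monotone in $r$ and $\Phi_{p,q}$ is continuous. Hence both limits above persist when $r$ is replaced on the left by a sequence $r_n\to r$. Apply \eqref{eq:red} and \eqref{eq:ball}.
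\end{proof}

Proposition \ref{pr:pq} will follow from two lemmas, proved in Section \ref{ss:tech}. Let $V$ be as in Theorem \ref{th:mom}, and let $Y=(Y_1,\dots,Y_n)$ have density proportional to
\begin{equation}\label{eq:gibbs}
w_n(y)\,e^{-\tau n\sum_iV(y_i)}.
\end{equation}
In the self-adjoint case, the lemmas of this section allow any $\beta>0$. A sequence of events is called \emph{negligible} if, for some $c>0$, their probabilities are at most $e^{-cn^2}$ for all large $n$. We say that $Y$ \emph{concentrates at} $\mu$ if $\{L_Y\notin\mathcal U\}$ is negligible for every neighborhood $\mathcal U$ of $\mu$ in $\mathcal M_1$.

\begin{lemma}\label{le:mom}
Let $p<q<\infty$, and suppose that $Y$ concentrates at a measure $\mu$ with $m=m_q(\mu)<\infty$. Then for $t>m$,
\[
\lim_{n\to\infty}\frac1{\tau n^{1+p/q}}\log\PP(\|Y\|_q^q>t)=-b(t-m)^{p/q}.
\]
\end{lemma}

\begin{lemma}\label{le:top}
Let $V(x)=|x|^p/(2p)$, and suppose that $Y$ concentrates at $\nu_p$. Then for $r>b_p$,
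\[
\lim_{n\to\infty}\frac1{\tau n}\log\PP(\|Y\|_\infty>r)=-\Phi_{p,\infty}(r).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:pq}]
Take $V(x)=|x|^p/(2p)$. In the coordinates $\rho=\|x\|_p$ and $x/\rho$, the homogeneous measure $W_n$ is the product of $\rho^{d_n-1}\dd\rho$ and a finite measure on directions. The densities of $X$ and $Y$ with respect to $W_n$ depend only on $\rho$. Thus their directions have the same law, and we may couple them so that $X=\rho_nY$ with $\rho_n=\|X\|_p/\|Y\|_p$. Moreover, $\|X\|_p^{d_n}$ is uniform on $[0,1]$, and $\frac{\tau n^2}{2p}\|Y\|_p^p$ has the gamma distribution with unit scale and shape $d_n/p\sim\frac{\tau n^2}{2p}$. By Chernoff's bound,
\begin{equation}\label{eq:rho}
\{|\rho_n-1|>\eps\}\ \text{is negligible for every }\eps>0.
\end{equation}

If $\mathcal U$ is an open neighborhood of $\nu_p$, then the supremum of $\Sigma$ on the compact set $\mathcal P_p\setminus\mathcal U$ is less than $\sigma_p$, by Lemma \ref{le:max} and upper semicontinuity. So Proposition \ref{pr:vol}(i) and \eqref{eq:ball} show that $X$ concentrates at $\nu_p$. By \eqref{eq:rho} and the joint continuity of $(a,\mu)\mapsto\Dil_a\mu$, so does $Y$. Lemma \ref{le:mom} with $b=1/(2p)$ and $m=r_{p,q}^q$, or Lemma \ref{le:top} if $q=\infty$, now gives the claimed limit with $Y$ in place of $X$. Finally, \eqref{eq:rho} gives, for small $\eps>0$, some $c>0$ and all large $n$,
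\[
\PP\Bigl(\|Y\|_q>\frac r{1-\eps}\Bigr)-e^{-cn^2}\le\PP(\|X\|_q>r)\le\PP\Bigl(\|Y\|_q>\frac r{1+\eps}\Bigr)+e^{-cn^2}.
\]
Since $1+p/q<2$ and $\Phi_{p,q}$ is continuous, the limit passes to $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:qp}]
For $0<r<1$ the set $\{\mu\in\mathcal P_p:\|\mu\|_q\ge r\}$ is closed, because $q<p$. Let $\widetilde S(r)$ be the maximum of $\Sigma$ on this set. It is finite, as the set contains the uniform law on $[r,1]$. Since $\Sigma$ is concave and $m_q$ is linear, $\widetilde S$ is a concave function of $r^q$. It is therefore continuous on $(0,1)$.

Let $r<r'<1$ and $r/r'<\lambda<1$, and let $\mu$ be a maximizer for $\widetilde S(r')$. Use Proposition \ref{pr:vol}(i) with the set above, and Proposition \ref{pr:vol}(ii) with $\Dil_\lambda\mu$ and $O=(-\infty,1)\times(r,\infty)$. All limit points of $d_n^{-1}\log W_n(B_p\setminus rB_q)$ then lie between $\widetilde S(r')+\log\lambda$ and $\widetilde S(r)$. Letting $\lambda\uparrow1$ and $r'\downarrow r$ and using \eqref{eq:ball}, we obtain
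\[
\frac1{\tau n^2}\log\PP(\|X\|_q>r)\to\frac{\widetilde S(r)-\sigma_p}2.
\]

Now let $r_{p,q}\le r<1$, and let $\mu$ be any maximizer for $\widetilde S(r)$. Then $\|\mu\|_p=1$, since otherwise a dilation would increase the entropy. Also $\|\mu\|_q=r$. Otherwise $\mu\ne\nu_p$, and for small $\eps$ the measure $(1-\eps)\mu+\eps\nu_p$ would be admissible and have larger entropy. Thus $\widetilde S(r)$ is the supremum in \eqref{eq:Phi2}. It also follows that no measure is a maximizer for two different values of $r$, so the nonincreasing function $\widetilde S$ is strictly decreasing on $[r_{p,q},1)$. Finally, $\widetilde S(r_{p,q})=\Sigma(\nu_p)=\sigma_p$.
\end{proof}

\subsection{Proofs of the lemmas and of Theorem \ref{th:mom}}\label{ss:tech}

Let $n\ge2$ and $Y'=(Y_1,\dots,Y_{n-1})$. The measures $L_{Y'}$ and $L_Y$ are within $O(1/n)$ in total variation. Hence $Y'$ concentrates at $\mu$ whenever $Y$ does. Let $G_y$ be the conditional law of $Y_n$ given $Y'=y$. By \eqref{eq:gibbs}, its density $g_y$ satisfies
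\[
\log g_y(z)=\gamma\log|z|+\tau(n-1)U_{L_y}(z)-\tau nV(z)+\text{const},
\]
where the constant depends on $n$ and $y$. We remove the constant by subtracting an average.

For an interval $K=[T,T+\ell]$, let $f_K$ denote the mean of a function $f$ over $K$, and put
\[
h_K(z,u)=\log|z-u|-\frac1\ell\int_K\log|v-u|\dd v,\qquad
H_K(z,\mu)=\int h_K(z,u)\dd\mu(u).
\]
Jensen's inequality says that $G_y(K)\ge\ell\exp\bigl((\log g_y)_K\bigr)$. Consequently, for all $y$ and $z$,
\begin{equation}\label{eq:key}
g_y(z)\le\frac{G_y(K)}\ell\exp\Bigl\{\tau n\bigl(V_K-V(z)\bigr)+\tau(n-1)H_K(z,L_y)+\gamma h_K(z,0)\Bigr\}.
\end{equation}
We read this inequality in two ways. Since $G_y(K)\le1$, it bounds $g_y(z)$ from above. After integration in $z$, it bounds $G_y(K)$ from below.

The average in the definition of $h_K$ is a continuous function of $u-T$. It differs from $\log(1+|u-T|)$ by a quantity that tends to zero at infinity and is therefore bounded. Also $|z-u|\le(1+|z-T|)(1+|u-T|)$. Hence $h_K$ is upper semicontinuous, and
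\begin{equation}\label{eq:h}
h_K(z,u)\le\log(1+|z-T|)+C_\ell\qquad\text{for all }z,u\in\R,
\end{equation}
where $C_\ell\ge0$ depends only on $\ell$. The right-hand side does not involve $u$, and this is why the next bounds are uniform.

\begin{lemma}\label{le:tail}
For every $\eps>0$ there is $R>0$ such that, for all $n\ge2$ and all $y\in\R^{n-1}$,
\begin{align}
g_y(z)&\le e^{-\tau n(b-\eps)|z|^p},&&|z|\ge R,\label{eq:up}\\
G_y([T,\infty))&\ge e^{-\tau n(b+\eps)T^p},&&T\ge R.\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
Let $K=[T,T+1]$ with $T\ge0$. Since $\gamma\le\tau$, \eqref{eq:key} and \eqref{eq:h} give
\[
g_y(z)\le G_y(K)\exp\bigl\{\tau n\bigl[V_K+\log(1+T)+C-V(z)+\log(1+|z|)\bigr]\bigr\}
\]
with an absolute constant $C$. Taking $T=0$ proves \eqref{eq:up}. Next, $V(z)-\log(1+|z|)-\frac b2|z|^p$ is bounded below. Integration in $z$ therefore yields
\[
1\le G_y(K)\exp\bigl\{\tau n\bigl[V_K+\log(1+T)+C'\bigr]\bigr\},
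\]
with $C'$ independent of $n$, $y$ and $T$. As $V_K/T^p\to b$ when $T\to\infty$, this proves \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:mom}]
Fix $0<\eps<\min\{b/2,t-m\}$, and take $R$ from Lemma \ref{le:tail}.

Since $m_q$ is lower semicontinuous and $Y'$ concentrates at $\mu$, the event $\{\frac1n\sum_{i<n}|Y_i|^q>m-\eps\}$ has probability at least $1/2$ for large $n$. On this event, $Y_n\ge(n(t-m+\eps))^{1/q}$ implies $\|Y\|_q^q>t$. By \eqref{eq:low}, for large $n$,
\begin{equation}\label{eq:ml}
\PP(\|Y\|_q^q>t)\ge\tfrac12\exp\bigl\{-\tau n^{1+p/q}(b+\eps)(t-m+\eps)^{p/q}\bigr\}.
\end{equation}

For the upper bound, put $\zeta_i=|Y_i|^p\mathbf 1_{\{|Y_i|>R\}}$ and $\alpha=\tau n(b-2\eps)$. By exchangeability and \eqref{eq:up}, for large $n$ and every $i$,
\[
\EE\bigl[e^{\alpha\zeta_i}\bigm|Y_j,\ j\ne i\bigr]\le1+\int_\R e^{-\tau n\eps|z|^p}\dd z\le2.
\]
Removing one factor at a time gives $\EE\prod_ie^{\alpha\zeta_i}\le2^n$. Since $q/p>1$,
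\[
\|Y\|_q^q\le\int(|x|\wedge R)^q\dd L_Y(x)+\frac1n\Bigl(\sum_i\zeta_i\Bigr)^{q/p}.
\]
The integrand is bounded and continuous, so outside a negligible event the integral is at most $m+\eps$. In that case $\|Y\|_q^q>t$ forces $\sum_i\zeta_i>(n(t-m-\eps))^{p/q}$. By Markov's inequality, for large $n$,
\begin{equation}\label{eq:mu}
\PP(\|Y\|_q^q>t)\le e^{-cn^2}+2^n\exp\bigl\{-\tau n^{1+p/q}(b-2\eps)(t-m-\eps)^{p/q}\bigr\}.
\end{equation}
As $1<1+p/q<2$, the lemma follows from \eqref{eq:ml} and \eqref{eq:mu} on letting $n\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:top}]
The probability in question lies between $\PP(|Y_n|>r)$ and $n\PP(|Y_n|>r)$, so it suffices to estimate $\PP(|Y_n|>r)$. Let $\varphi$ be the function in Lemma \ref{le:ull}(ii), so that $\varphi(r)=\Phi_{p,\infty}(r)>0$. By \eqref{eq:up}, we can fix $R>r$ such that
\begin{equation}\label{eq:far}
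G_y(\R\setminus[-R,R])\le e^{-\tau n\varphi(r)}\qquad\text{for all }n\ge2\text{ and all }y.
\end{equation}

Fix an interval $K$ and $\eps>0$. By Lemma \ref{le:ull}(ii),
\[
H_K(z,\nu_p)=V(z)-V_K+\varphi_K-\varphi(z),
\]
which is continuous in $z$. On $[-R,R]\times\R$ the function $h_K$ is upper semicontinuous and bounded above. By the portmanteau theorem, $H_K(z,\mu)=\int h_K\dd(\delta_z\otimes\mu)$ is upper semicontinuous on $[-R,R]\times\mathcal M_1$. Thus the set where $H_K(z,\mu)<H_K(z,\nu_p)+\eps$ is open. It contains $[-R,R]\times\{\nu_p\}$, so by compactness it contains $[-R,R]\times\mathcal U$ for some neighborhood $\mathcal U$ of $\nu_p$. Inequality \eqref{eq:key} now becomes
\begin{equation}\label{eq:sharp}
g_y(z)\le C\,G_y(K)\,e^{\tau n(\varphi_K-\varphi(z)+\eps)},\qquad |z|\le R,\quad L_y\in\mathcal U,
\end{equation}
with $C$ independent of $n$, $y$ and $z$. The event $\{L_{Y'}\notin\mathcal U\}$ is negligible.

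First take $K=[0,b_p]$, so that $\varphi_K=0$. Integrating \eqref{eq:sharp} over $r<|z|\le R$ and using \eqref{eq:far}, we get for large $n$
\[
\PP(|Y_n|>r)\le2RCe^{-\tau n(\varphi(r)-\eps)}+e^{-\tau n\varphi(r)}+e^{-cn^2}.
\]
Then take $K=[r,r+\eps]$, with its own $C$ and $\mathcal U$, and integrate \eqref{eq:sharp} over $[-R,R]$. For large $n$ the left-hand side has integral at least $1/2$, by \eqref{eq:far}. Since $\varphi\ge0$ and $\varphi_K\le\varphi(r+\eps)$, we obtain
\[
\PP(|Y_n|>r)\ge\EE\,G_{Y'}(K)\ge\frac{\PP(L_{Y'}\in\mathcal U)}{4RC}\,e^{-\tau n(\varphi(r+\eps)+\eps)}.
\]
Let $n\to\infty$ and then $\eps\downarrow0$ in the last two displays.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mom}]
The density in the theorem is \eqref{eq:gibbs} in the self-adjoint case. Here, and only here, we use the LDP of Ben Arous and Guionnet, in the form \cite[Theorem 2.6.1 and Lemma 2.6.2]{AGZ10}. It states that for continuous $V$ with $V(x)/\log|x|\to\infty$ at infinity, $L_Y$ satisfies an LDP with speed $n^2$ and a good rate function whose only zero is the compactly supported measure $\mu_V$. In particular, $Y$ concentrates at $\mu_V$.

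Put $M_n=\|Y\|_q^q$. For $t<m$ the event $\{M_n\le t\}$ is negligible, because $\{\mu:m_q(\mu)>t\}$ is a neighborhood of $\mu_V$. For $t>m$, Lemma \ref{le:mom} gives
\[
\log\PP(M_n>t)\sim-\beta n^{1+p/q}J_q(t).
\]
The function $J_q$ is continuous and strictly increasing on $[m,\infty)$, so these two tail estimates give the upper bound for closed sets. An open set containing a point $t\ge m$ contains intervals $(t_1,t_2]$ with $t<t_1<t_2$ and $t_1$ arbitrarily close to $t$. Since $J_q(t_1)<J_q(t_2)$, we have $\PP(t_1<M_n\le t_2)\sim\PP(M_n>t_1)$, and the lower bound for open sets follows. The sublevel sets of $J_q$ are compact intervals, so $J_q$ is good.
\end{proof}

\end{document}
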